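\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\la}{\lambda}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Hidden Symmetries of AdS Resonances with Spin}\\[8mm]
{\bf ABSTRACT}
\end{center}

The normal modes of a scalar field in global AdS$_{d+1}$ are known to form, at each frequency, one irreducible multiplet of a hidden $SU(d)$ symmetry. For $d\ge3$, we find all finite systems of unitary bulk fields, of arbitrary masses and spins, that share this property. There are exactly three kinds: a scalar, a $p$-form gauge field, and the graviton together with one massless scalar. We specify the multiplets and construct the generators, which in the last case mix gravitational and scalar modes. Pure gravity admits no such symmetry at any frequency. We also prove that, for a scalar field, the symmetry is broken by every isometry-invariant resonant interaction that transfers energy between the modes.

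\section{Introduction and Overview}

\begin{flushright}
\emph{``As far as I see, all a priori statements in physics\\ have their origin in symmetry.''}\\
(Hermann Weyl)
\end{flushright}

\noindent
Small perturbations of anti-de Sitter (AdS) space-time exchange energy efficiently because their frequencies are evenly spaced and highly degenerate. Interest in this process goes back to the turbulent instability observed in \cite{BR} for gravity coupled to a massless scalar. Its study has uncovered a good deal of algebraic structure, including selection rules for the mode couplings \cite{CEV,Yang}. A review can be found in \cite{review}.

Evnin and Krishnan \cite{EK} related the degeneracy of the scalar spectrum to a symmetry. They mapped the mode equation in AdS$_{d+1}$ to the Higgs oscillator \cite{Higgs,Leemon}, and concluded that the modes of frequency $\Delta+L$ form the rank $L$ symmetric tensor of an $SU(d)$ containing the spatial rotations. They left open the construction of the generators and their relation to the selection rules. Evnin and Nivesvivat subsequently derived the selection rules from the isometries \cite{EN1}, and built the $su(d)$ generators out of the isometry algebra \cite{EN2}.

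All of these results on the hidden symmetry concern a single scalar. Electromagnetic and gravitational perturbations have equally degenerate spectra \cite{IW}, and the instability problem involves gravitons as soon as spherical symmetry is dropped. We are not aware of a previous treatment of the hidden $SU(d)$ for fields with spin. We shall prove the following classification, whose terms are made precise in section \ref{modes}.

\begin{quote}
\emph{Let $d\ge 3$. Consider finitely many unitary bulk fields in AdS$_{d+1}$, of any masses and spins, whose frequencies differ by integers. The modes of each frequency form a single irreducible multiplet of a hidden $SU(d)$ if and only if the system is one of the following:}
\begin{center}
\begin{tabular}{lll}
fields & frequency & highest weight\\ \hline
one scalar of any mass & $\Delta+L$ & $(0,\dots,0,-L)$\\
one massless $p$-form, $1\le p<d/2$ & $d-p+L$ & $(1^p,0,\dots,0,-L)$\\
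graviton and one massless scalar & $d+L$ & $(2,0,\dots,0,-L)$
\end{tabular}
\end{center}
\emph{The list stays the same if the property is required only at infinitely many frequencies.}
\end{quote}
Here $L=0,1,2,\dots$, and $1^p$ denotes $p$ equal entries. Any multiplet may be replaced by its conjugate. The restriction to integer differences loses nothing, since fields whose lowest frequencies differ by a non-integer never share a frequency and can be treated separately.

The first line is the result of \cite{EK}. The second includes the Maxwell field. The third is the field content of \cite{BR}, linearized but with no symmetry imposed. In AdS$_4$, for instance, there are $5,12,21,32,\dots$ gravitational modes at frequencies $3,4,5,6,\dots$, and $1,3,6,10,\dots$ massless scalar modes. They combine into the $SU(3)$ multiplets ${\bf 6},{\bf 15},{\bf 27},{\bf 42},\dots$. The scalar is indispensable. Even if reducible multiplets are allowed, we shall see that gravity coupled to scalars has a hidden $SU(d)$ precisely when one of the scalars is massless.

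Section \ref{modes} collects the representation theory we need and disposes of pure gravity. In section \ref{construct} we construct the symmetry for the three systems. In section \ref{complete} we prove that there are no others, by extracting from the high-frequency spectrum two polynomial identities that can be solved completely. Section \ref{interact} returns to the motivation of \cite{EK} and shows that the scalar $SU(d)$ is never a symmetry of non-trivial resonant dynamics.

\section{Normal Modes, Characters and Rotational Multiplets}\label{modes}

We set the AdS radius to one. The isometry algebra $so(d,2)$ consists of the frequency operator $D$, the rotations $M_{ab}$, and the operators $P_a$ and $K_a=P_a^\dagger$ that raise and lower the frequency by one, with
\beq
[K_a,P_b]=2\delta_{ab}D-2iM_{ab}.
\eeq
With reflecting boundary conditions and pure gauge modes discarded, the positive-frequency modes of an elementary free field span a unitary irreducible lowest-weight representation of this algebra. By a \emph{field} we mean such a representation. Its modes of lowest frequency $\Delta$ form a rotational multiplet with highest weight
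\beq
\la=(\la_1,\dots,\la_r),\qquad r=\lfloor d/2\rfloor .
\eeq
The entries are non-increasing in absolute value. Only $\la_r$ can be negative, and only for even $d$. Acting on the lowest modes with $L$ raising operators produces all the modes of \emph{level} $L$, which have frequency $\Delta+L$.

A \emph{hidden $SU(d)$} at frequency $\omega$ is a unitary representation of $SU(d)$ on the modes of that frequency whose restriction to the real matrices $SO(d)$ is the geometric action of rotations. A fermionic field has double-valued modes at all of its levels and cannot take part, so we take $\la$ to be integer.

We use the known list of unitary fields and their characters, see \cite{Metsaev} and equations (3.8), (3.20), (3.25), (3.31) and (3.32) of \cite{Dolan}. For $\la\ne0$, put $s=\la_1$ and let $p$ be the number of entries with $|\la_i|=s$. The \emph{bulk fields} are
\begin{itemize}
\item scalars, with $\la=0$ and $\Delta>d/2-1$;
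\item massive fields with spin, with $\Delta>s+d-p-1$;
\item massless fields with spin, with $\Delta=s+d-p-1$ and $p<d/2$.
\end{itemize}
The only other unitary representations of integer spin are the trivial one and the singletons, which have no local bulk degrees of freedom and are not considered here. The graviton has $\la=(2)$ and $\Delta=d$, and the massless $p$-form has $\la=(1^p)$ and $\Delta=d-p$, where trailing zeros are omitted. The massless scalar has $\Delta=d$.

For a rotation $g$, the character of a field is
\beq
\mathrm{Tr}\,(q^D g)=\frac{A(q,g)}{\det(1-qg)},
\label{Z}
\eeq
with the determinant taken in the vector representation, and
\beq
A=q^\Delta\chi_\la(g)\quad\mbox{(scalar or massive)},\qquad
A=q^\Delta\sum_{k=0}^p(-q)^k\chi_{\la^{(k)}}(g)\quad\mbox{(massless)}.
\label{A}
\eeq
Here $\chi_\la$ is the $SO(d)$ character, and $\la^{(k)}$ is obtained from $\la$ by lowering the last $k$ of its first $p$ entries from $s$ to $s-1$. The $k=1$ term records that the divergence of the lowest modes, formed by contracting $P_a$ with one of their indices, vanishes. For a system of fields, the functions $A$ add. We denote the eigenvalues of $g$ by $x_1^{\pm1},\dots,x_r^{\pm1}$, with an extra eigenvalue $1$ for odd $d$, and we order weights lexicographically.

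Let $S_\nu$ be the character of the $U(n)$ representation with highest weight $\nu_1\ge\dots\ge\nu_n$. It obeys the interlacing rule \cite{FH}
\beq
S_\nu(q,y_1,\dots,y_{n-1})=\sum_{\nu_i\ge\nu'_i\ge\nu_{i+1}}q^{|\nu|-|\nu'|}\,S_{\nu'}(y_1,\dots,y_{n-1}),
\label{interlace}
\eeq
where $|\nu|=\sum_i\nu_i$. The powers of $q$ thus range from $\nu_n$ to $\nu_1$. Applying the rule twice gives
\beq
S_\nu(x,x^{-1},y_1,\dots,y_{n-2})=x^{\nu_1-\nu_n}S_{(\nu_2,\dots,\nu_{n-1})}(y_1,\dots,y_{n-2})+\mbox{lower powers of }x.
\label{top}
\eeq
In particular, the highest $SO(n)$ weight in $S_\nu$ is $(\nu_1-\nu_n,\nu_2-\nu_{n-1},\dots)$, and it occurs once.

We need one more classical fact. Call a rotational multiplet a \emph{form} if its highest weight has only the entries $0,\pm1$. These are the antisymmetric tensors, including scalars and self-dual halves.
\begin{quote}
\emph{Every irreducible representation of $SU(d)$ contains a form.}
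\end{quote}
To see this, let $V=\mathbb C^d$, take $\nu_d\ge0$, and put $\delta_i=2\lfloor\nu_i/2\rfloor$ and $k=|\nu|-|\delta|$. The representation $\delta$ has even rows, so it contains an $SO(d)$-invariant vector $v$ \cite{GW}. Pieri's rule provides an equivariant projection of $\delta\otimes\Lambda^kV$ onto $\nu$. If this projection vanished on $v\otimes\Lambda^kV$, it would vanish on all $SU(d)$ images of that subspace, and these span the tensor product. Hence $\nu$ contains a non-zero $SO(d)$-equivariant image of $\Lambda^kV$.

Gravitational modes of scalar, vector and tensor type all have highest weights whose first entry is $l\ge2$ \cite{IW}. None of them is a form. It follows that \emph{pure gravity has no hidden $SU(d)$ at any of its frequencies}.

\section{Hidden $SU(d)$ Symmetry and Multiplets with Spin}\label{construct}

The idea of the construction is that a divergence can be taken without a metric, whereas a trace cannot. Let $W$ be $\mathbb C$, $\Lambda^pV$ or $\Sym^2V$, and let $E_L(W)$ be the space of $W$-valued homogeneous polynomials of degree $L$ in $\xi\in V$ that satisfy
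\beq
\partial_i f^{i\,\cdots}(\xi)=0.
\eeq
No condition is imposed for $W=\mathbb C$. The group $U(d)$ acts on this space by $f(\xi)\mapsto u\,f(u^{-1}\xi)$, where $u$ acts on every tensor index. The generators are
\beq
(e_{ab}f)^{i_1\cdots i_n}=-\xi^b\partial_af^{i_1\cdots i_n}+\sum_{m=1}^n\delta^{i_m}_a\,f^{i_1\cdots b\cdots i_n},
\label{eab}
\eeq
with $b$ in the $m$th position. The action is unitary for the scalar product $\pi^{-d}\int \bar f\cdot f'\,e^{-|\xi|^2}d^{2d}\xi$, in which $\partial_i$ is adjoint to $\xi^i$.

These representations are irreducible. For $W=\mathbb C$ this is standard, and for $L=0$ it is evident. For $L\ge1$, Pieri's rule gives
\beq
\Sym^LV^*\otimes\Lambda^pV=(1^p,0,\dots,0,-L)\oplus(1^{p-1},0,\dots,0,1-L).
\eeq
The divergence is a non-zero equivariant map into $\Sym^{L-1}V^*\otimes\Lambda^{p-1}V$, which does not contain the first summand. Its kernel is therefore the first summand, and its image is $E_{L-1}(\Lambda^{p-1}V)$. Similarly,
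\beq
\Sym^LV^*\otimes\Sym^2V=(2,0,\dots,0,-L)\oplus\big(\Sym^{L-1}V^*\otimes V\big).
\eeq
Here the divergence is onto $\Sym^{L-1}V^*\otimes V$, because its adjoint $v\mapsto \xi^{(i}v^{j)}$ is injective. The kernel is again the first summand. We have obtained the highest weights listed in the introduction.

Now restrict to $SO(d)$, where $V^*\cong V$ and $\sum_Lq^L\,\mathrm{ch}\,\Sym^LV=1/\det(1-qg)$. The two decompositions give
\begin{align}
\sum_Lq^L\,\mathrm{ch}\,E_L(\Lambda^pV)&=\frac{\sum_{k=0}^p(-q)^k\chi_{(1^{p-k})}}{\det(1-qg)},\label{chform}\\
\sum_Lq^L\,\mathrm{ch}\,E_L(\Sym^2V)&=\frac{\big(\chi_{(2)}-q\chi_{(1)}\big)+1}{\det(1-qg)}.\label{chgrav}
\end{align}
Multiplied by $q^{d-p}$, the first line is the character of a massless $p$-form. Multiplied by $q^d$, the second is the character of a graviton plus that of a scalar with $\Delta=d$. Representations of $SO(d)$ with equal characters are unitarily equivalent, so the hidden symmetry exists.

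To obtain the generators, we exhibit the equivalence. Let $\Pi$ be the projector on the lowest modes of a field. To a mode $\psi$ at level $L$ we assign the polynomial
\beq
f_\psi(\xi)=\frac1{L!}\,\Pi\,(\xi^aK_a)^L\psi.
\label{fpsi}
\eeq
This map commutes with rotations. It is injective, since $f_\psi=0$ means that $\psi$ is orthogonal to all the descendants that span its level. For a massless field with spin, $f_\psi$ is divergence-free, because the components of its divergence are overlaps with descendants of the vanishing divergence of the lowest modes. For a scalar or a massless $p$-form, we set $\Phi\psi=f_\psi$.

For a gravitational mode $\psi$, the polynomial $f^{ij}_\psi$ is symmetric, traceless and divergence-free, and we again set $\Phi\psi=f_\psi$. For a mode of the accompanying scalar, with polynomial $\varphi=f_\psi$, we set
\beq
(\Phi\psi)^{ij}=\delta^{ij}\varphi-\frac{(\xi^i\partial_j+\xi^j\partial_i)\varphi}{L+d}+\frac{\xi^i\xi^j\,\partial^2\varphi}{(L+d)(L+d-1)}.
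\label{scalarembed}
\eeq
This is divergence-free, as follows from
\beq
\partial_i(\xi^i\partial_j+\xi^j\partial_i)\varphi=(L+d)\partial_j\varphi+\xi^j\partial^2\varphi,\qquad
\partial_i(\xi^i\xi^j\partial^2\varphi)=(L+d-1)\,\xi^j\partial^2\varphi.
\eeq
The tensor (\ref{scalarembed}) has the form $\delta^{ij}\varphi+\xi^{(i}v^{j)}$. The second term is a matrix of rank at most two, so for $d\ge3$ the sum vanishes only if $\varphi=0$. Moreover, the first term is orthogonal to all traceless tensors and the second to all divergence-free ones. The images of the scalar and gravitational modes are therefore orthogonal.

In each of the three systems, $\Phi$ is thus an injective map from level $L$ to $E_L(W)$. By the character identities the dimensions agree, so it is bijective. Then $U=\Phi\,(\Phi^\dagger\Phi)^{-1/2}$ is unitary and commutes with rotations, and the operators
\beq
t_{ab}=(\Phi^\dagger\Phi)^{-1/2}\,\Phi^\dagger\, e_{ab}\,\Phi\,(\Phi^\dagger\Phi)^{-1/2}
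\label{gen}
\eeq
satisfy
\beq
[t_{ab},t_{a'b'}]=\delta_{ba'}t_{ab'}-\delta_{ab'}t_{a'b},\qquad t_{ab}^\dagger=t_{ba},\qquad [D,t_{ab}]=0.
\eeq
The antisymmetric combinations generate the rotations, and the symmetric traceless ones complete them to $su(d)$. For a scalar, $\Phi^\dagger\Phi$ is the operator called ${\cal F}$ in \cite{EN2}, and (\ref{gen}) reproduces the generators found there up to conjugation of the multiplets. The idea of restoring unitarity with this square root is taken from that work.

The mixing of gravitons and scalars is already visible at $L=0$. The lowest gravitational amplitudes form a traceless symmetric matrix $\alpha^{ij}$, and the lowest scalar amplitude is a number $\alpha_0$. The symmetry acts as
\beq
f\mapsto ufu^T,\qquad f^{ij}=\alpha^{ij}+\delta^{ij}\alpha_0/\sqrt d.
\eeq

Before turning to the converse, we record what happens in two natural settings when irreducibility is not required.
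\begin{quote}
\emph{A single field has a hidden $SU(d)$ at all its frequencies if and only if it is a scalar, or a massive or massless $p$-form with $p<d/2$. The graviton together with finitely many scalars has one if and only if at least one scalar has $\Delta=d$.}
\end{quote}
For a single field, the lowest level is one rotational multiplet, which must then be a form. It cannot be a self-dual half, since restricted $SU(d)$ characters are invariant under $x_r\to1/x_r$. Conversely, the levels of a massive $p$-form are restrictions of $\Sym^LV\otimes\Lambda^pV$, and the other cases have just been treated.

For gravity with scalars, sufficiency follows by taking direct sums. To prove necessity for $d\ge4$, look at $\omega=d$, where all rotational multiplets have one row. By (\ref{top}), any $SU(d)$ multiplet present has $\nu=(a,0,\dots,0,-b)$ up to a shift. If $a,b\ge1$, the rotational weight $(a+b-1,1)$ occurs at least twice, since $\nu$ can be lowered by either the first or the last simple root. Among the one-row multiplets, only $(a+b)$ can supply this weight, and it does so once. Hence only symmetric powers and their conjugates occur, and there are at least as many multiplets with $l=0$ as with $l=2$. The graviton contributes $l=2$ alone. A scalar contributes $l=0$ without $l=2$ only at its lowest level, so some scalar has $\Delta=d$.

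For $d=3$, look at $\omega=4$. The graviton contributes $l=2,3$, and scalars with $\Delta=1,2,3,4$ contribute $l=\{3,1\},\{2,0\},\{1\},\{0\}$ respectively. The $SU(3)$ multiplets with highest spin $3$ are the ${\bf 10}$, the ${\bf 15}$ of spins $3,2,1$, and their conjugates. Each of them contains $l=1$. The gravitational $l=3$ can thus be accommodated only if there is a scalar with $\Delta=3$.

\section{Completeness of the List}\label{complete}

We now consider an arbitrary finite system of bulk fields whose frequencies differ by integers, and assume that the modes form an irreducible $SU(d)$ multiplet at infinitely many frequencies $\omega$.

\subsection{The high-frequency limit}

Let $\nu$ be the highest weight of this multiplet, and let $\tau$ be the smallest value of $\Delta-\la_1$ among the fields. By (\ref{Z}) and (\ref{A}), the highest power of $x_1$ at a large frequency $\omega$ is $\omega-\tau$. Then (\ref{top}) gives $\nu_1-\nu_d=\omega-\tau$. The number of modes is $O(\omega^{d-1})$, and it equals
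\beq
\prod_{i<j}\frac{\nu_i-\nu_j+j-i}{j-i},
\eeq
where every factor is at least one. Some gap $\nu_k-\nu_{k+1}$ is at least $(\omega-\tau)/(d-1)$, and it makes $k(d-k)$ of the factors grow linearly with $\omega$. For large $\omega$ this is possible only if $k=1$ or $k=d-1$.

Conjugation exchanges these two options and leaves the rotational content unchanged, so we take $k=1$ and normalize $\nu_d=0$. The factors with $i=1$ already account for the growth $\omega^{d-1}$. The factor with $(i,j)=(2,d)$ is therefore bounded, and so is $\nu_2$. Passing to a subsequence of frequencies, we may assume
\beq
\nu=(\omega-\tau,\mu),\qquad \mu=(\mu_1,\dots,\mu_{d-1})\ \mbox{ independent of $\omega$},\qquad\mu_{d-1}=0.
\eeq

Characters are Laurent polynomials in the $x_i$, so we can continue them to values at which the eigenvalues $z$ of $g$ are positive and distinct. For large $\omega$, partial fractions in (\ref{Z}) give one expression for the character at frequency $\omega$, and the Weyl character formula gives another:
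\beq
\sum_z\frac{z^\omega A(1/z,g)}{\prod_{z'\ne z}(1-z'/z)}=\sum_z\frac{z^{\omega-\tau}S_\mu(g\setminus z)}{\prod_{z'\ne z}(1-z'/z)}.
\eeq
Here $A$ is summed over the fields, and $g\setminus z$ is the list of the remaining $d-1$ eigenvalues. The equality holds for arbitrarily large $\omega$, and the exponentials $z^\omega$ grow at different rates. The two sums must therefore agree term by term.

Write $x_1=q$, and let $h$ be the $SO(d-2)$ rotation formed by the eigenvalues other than $x_1^{\pm1}$. Define
\beq
T(q,h)=A(q,g)\big|_{x_1=q}.
\eeq
The term $z=1/q$ yields our main identity,
\beq
\sum_{\rm fields}T(q,h)=q^\tau S_\mu(q,h).
\label{main}
\eeq
For odd $d$, the term $z=1$ yields a second one,
\beq
\sum_{\rm fields}A(1,g)=S_\mu(x_1^{\pm1},\dots,x_r^{\pm1}).
\label{second}
\eeq

\subsection{The contribution of a single field}

We expand $T$ in powers of $q$ and in $SO(d-2)$ characters $\chi_\kappa(h)$, with $\kappa=(\kappa_1,\dots,\kappa_{r-1})$. Put $\langle m\rangle=q^m+q^{m-2}+\dots+q^{-m}$ for $m\ge0$, and $\langle m\rangle=0$ for $m<0$. The branching rule from $SO(d)$ to $SO(2)\times SO(d-2)$ \cite{Tsukamoto} states that
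\beq
\chi_\la(g)\big|_{x_1=q}=\sum_\kappa F_1\cdots F_r\;\chi_\kappa(h),
\label{branch}
\eeq
where, with $\kappa_0=\infty$,
\beq
F_i=\big\langle\min(\la_i,\kappa_{i-1})-\max(|\la_{i+1}|,|\kappa_i|)\big\rangle\qquad(i<r).
\eeq
The last factor depends on $m=\min(|\la_r|,|\kappa_{r-1}|)$. For odd $d$ it is $F_r=q^m+q^{m-1}+\dots+q^{-m}$. For even $d$ it is $F_r=q^{\pm m}$, with the sign of $\la_r\kappa_{r-1}$. For scalars and massive fields, $T$ is $q^\Delta$ times (\ref{branch}).

For a massless field we must perform the alternating sum in (\ref{A}). Suppose first that $\kappa_1=\dots=\kappa_{j-1}=s>\kappa_j$ for some $j\le p-1$. A weight contributes to (\ref{branch}) only if its entry number $j-1$ is at least $\kappa_{j-1}$ and its entry number $j+2$ is at most $\kappa_j$, whenever these entries exist. This leaves three consecutive weights $\la^{(k)}$, whose entries $j$ and $j+1$ are
\beq
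(s,s),\qquad(s,s-1),\qquad(s-1,s-1).
\eeq
Their factors $F_j$ are $\langle0\rangle$, $\langle1\rangle$, $\langle0\rangle$, and all their other factors coincide. The sum is proportional to $1-q\langle1\rangle+q^2=0$.

Only $\kappa_1=\dots=\kappa_{p-1}=s$ remains. In that case only $k=0,1$ contribute, and the two terms differ only in $F_p$. For $p<r$ we use $\langle m\rangle-q\langle m-1\rangle=q^{-m}$ and obtain
\beq
T=q^{\Delta-s}\sum_{\substack{\kappa_1=\dots=\kappa_{p-1}=s\\ |\kappa_p|\le s}}q^{\max(|\la_{p+1}|,|\kappa_p|)}\,F_{p+1}\cdots F_r\;\chi_\kappa(h).
\label{Tmassless}
\eeq
For $p=r$, which requires odd $d$, the same subtraction in $F_r$ gives
\beq
T=q^r(1+q)\,\chi_{(s^{r-1})}(h).
\label{Tr}
\eeq
The crucial point is that \emph{all coefficients of $T$ are non-negative for every field}, so nothing cancels on the left-hand side of (\ref{main}).

Let the \emph{width} of an expression be the difference between its highest and lowest powers of $q$. For $d\ge4$ and a field with $\la_1=s$, we read off the following properties.
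\begin{itemize}
\item[(a)] The lowest power in $T$ is $q^{\Delta-s}$, and the largest value of $\kappa_1$ is $s$.
\item[(b)] A massive field has width $2s$.
\item[(c)] A massless field with $p<r$ has width at least $s+|\la_{p+1}|$. Indeed, take $\kappa=(s^p,\la_{p+2},\dots,\la_r)$ in (\ref{Tmassless}), reversing the sign of its last entry if $p=r-1$ and $\la_r<0$. The highest powers in $F_{p+1},\dots,F_r$ then add up to $|\la_{p+1}|$, so the power $q^{\Delta+|\la_{p+1}|}$ occurs.
\item[(d)] A massless field with $\la=(s^p)$ and $p<r$ has width $s$, and
\beq
T=\sum_{m=0}^sq^{d-p-1+m}\,\chi_{(s^{p-1},m)}(h).
\label{Trect}
\eeq
For even $d$, $p=r-1$ and $m>0$, the character here stands for the sum over both signs of the last entry.
\end{itemize}

\subsection{Solution of the identities}

We first take $d=3$. Here $h$ is trivial, and the right-hand side of (\ref{main}) is $q^\tau(1+q+\dots+q^{\mu_1})$. By (\ref{Tr}), each massless field with spin contributes $q+q^2$, so there is at most one such field. The right-hand side of (\ref{second}) is $x_1^{\mu_1}+x_1^{\mu_1-2}+\dots+x_1^{-\mu_1}$. On the left, a scalar contributes $1$, a massless field contributes $x_1^s+x_1^{-s}$, and a massive field with spin contributes all powers from $-s$ to $s$. The last option involves powers of both parities and is excluded. Hence $\mu_1\le2$.

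For $\mu_1=0$ we get one scalar, and for $\mu_1=1$ the Maxwell field. For $\mu_1=2$ we get the graviton and one scalar, and $q+q^2+q^\Delta$ must consist of three consecutive powers. Since $\Delta>1/2$, this forces $\Delta=3$.

Now let $d\ge4$. From here on, $s$ denotes the largest $\la_1$ in the system, and the fields attaining it are called \emph{top fields}. By (\ref{interlace}), the powers of $q$ on the right-hand side of (\ref{main}) range from $\tau$ to $\tau+\mu_1$. Repeated use of (\ref{top}) shows that its highest $SO(d-2)$ weight is
\beq
\kappa^*=(\mu_1-\mu_{d-1},\,\mu_2-\mu_{d-2},\,\dots,\,\mu_{r-1}-\mu_{d-r+1}),
\label{kstar}
\eeq
and that the coefficient of $\chi_{\kappa^*}$ is
\beq
q^{\tau+\mu_r}\quad(d\mbox{ even}),\qquad q^\tau\big(q^{\mu_{r+1}}+q^{\mu_{r+1}+1}+\dots+q^{\mu_r}\big)\quad(d\mbox{ odd}).
\label{kcoef}
\eeq
Comparing the largest values of $\kappa_1$ on the two sides, we find $\mu_1=s$. Thus \emph{the width of the whole system is $s$}. If $s=0$, the right-hand side of (\ref{main}) is a single power, and the system is one scalar. If $s\ge1$, properties (b) and (c) show that every top field is massless and has $\la=(s^p)$ for some $p$. There are two cases.

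\medskip\noindent\emph{Case 1: $d$ is odd and some top field has $p=r$.}
The highest weight in $A(1,g)$ for any field is its $\la$, with coefficient one. The highest weight on the left of (\ref{second}) is therefore $(s^r)$, and its coefficient counts the fields with this $\la$. On the right, the highest weight is $(\mu_1-\mu_{2r},\dots,\mu_r-\mu_{r+1})$, with coefficient one. Hence there is exactly one such field, and $\mu=(s^r,0^r)$.

This field has $\Delta-s=r$, so $\tau\le r$ and no power above $q^{r+s}$ occurs in (\ref{main}). A top field with $p<r$ would contribute $q^{s+2r-p}$ by (\ref{Trect}), so there are no other top fields. Only top fields contribute to $\kappa^*=(s^{r-1})$. Comparing (\ref{Tr}) with (\ref{kcoef}) gives
\beq
q^r(1+q)=q^\tau(1+q+\dots+q^s),
\eeq
so that $s=1$ and $\tau=r$. The top field is a massless $r$-form. By (\ref{interlace}) and the equivalence of $\Lambda^r$ and $\Lambda^{r-1}$ for $SO(2r-1)$, the right-hand side of (\ref{main}) equals (\ref{Tr}). There is no room for further fields.

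\medskip\noindent\emph{Case 2: all top fields have $p<r$.}
Each of them already has width $s$, so its lowest power $d-p-1$ must equal $\tau$. They therefore share the same $p$. By (\ref{Trect}), the highest weight on the left of (\ref{main}) is $\kappa^*=(s^p)$, and its coefficient is $q^{\tau+s}$ times the number of top fields. Comparison with (\ref{kcoef}) shows that there is one top field and that $\mu_r=\mu_{d-r}=s$. Together with (\ref{kstar}), this fixes
\beq
\mu=(s^{d-1-p},0^p).
\eeq
We now apply (\ref{interlace}), using that $\det h=1$ and that $h$ and $h^{-1}$ have the same eigenvalues. Subtracting the top field from (\ref{main}) leaves
\beq
\sum_{\rm other\ fields}T=\sum_{m=0}^sq^{d-p-1+m}\Big[S_{(s^{p-1},m)}(h)-\chi_{(s^{p-1},m)}(h)\Big].
\label{traces}
\eeq
Each bracket is the character of the traces of a tensor with the indicated Young symmetry. All the other fields have $\la_1<s$, and they must supply exactly these traces.

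If $s=1$, there are no traces, and the system is one massless $p$-form.

If $s\ge2$ and $p\ge2$, the bracket with $m=s$ contains $\kappa=(s^{p-1},s-2)$. This follows from Littlewood's restriction rule \cite{HTW}, which applies because $p\le(d-2)/2$. This weight has $\kappa_1=s$, so by (a) the other fields cannot supply it. The case is impossible.

If $s\ge2$ and $p=1$, equation (\ref{traces}) becomes
\beq
\sum_{\rm other\ fields}T=\sum_{m=0}^{s-2}q^{d+m}S_{(m)}(h).
\eeq
For $s\ge3$, both the width and the largest $\kappa_1$ on the right equal $s-2\ge1$. By (a) and (b), one of the other fields must then be a massless field with spin. Its lowest power is $q^{d-p'-1}$ for some $p'\ge1$, whereas the right-hand side starts at $q^d$. This is impossible as well. For $s=2$, the right-hand side is $q^d$. The top field is the graviton, and the rest of the system is one scalar with $\Delta=d$.

This exhausts all cases and completes the proof of the classification.

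\section{Comments on the Fate of the Symmetry under Interactions}\label{interact}

The hidden symmetry was introduced in \cite{EK} with resonant energy transfer in mind. One may ask whether it can be a symmetry of that transfer, perhaps for specially tuned interactions or for some other choice of generators than (\ref{gen}). For a scalar field we can answer this in full generality.

Let $\cH=\bigoplus_L\cH_L$ be the space of finite combinations of modes of a scalar in $d\ge3$, with $\cH_0$ spanned by the lowest mode $\Omega$. A resonant Hamiltonian is a formal sum of terms
\beq
H_{mn}(\alpha)=\big\langle\alpha^{\otimes m},\,C\,\alpha^{\otimes n}\big\rangle,\qquad \alpha\in\cH,\quad m,n\ge1,
\eeq
where $C:\Sym^n\cH\to\Sym^m\cH$ preserves the total frequency. For an operator $X$ on $\cH$, let $X^{(n)}$ denote the sum of its actions on the $n$ factors. Invariance under a Lie algebra of linear transformations means that $CX^{(n)}=X^{(m)}C$ for all its generators $X$. We consider Hamiltonians invariant under $so(d,2)$ in this sense. The way resonant systems inherit such symmetries from the field equations is discussed in \cite{breathing}.

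\begin{quote}
\emph{Choose any hidden $SU(d)$ at each level of a scalar field. If a resonant Hamiltonian is invariant under both $so(d,2)$ and this $SU(d)$, it is a function of $\langle\alpha,\alpha\rangle$.}
\end{quote}
Such a Hamiltonian rotates all amplitudes by a common phase and transfers no energy. Results of a similar character, for higher-spin charges of quantum fields in AdS, were obtained in \cite{ALM} by different means.

Each $\cH_L$ contains exactly one form, with $l=0$ or $l=1$. By section \ref{modes}, it is therefore irreducible under any hidden $SU(d)$. Let $\cK$ be the linear span of the operators $uK_au^{-1}$ with $u\in SU(d)$. Let $Y_n\subset\Sym^n\cH$ be the space annihilated by $X^{(n)}$ for all $X\in\cK$. This space is graded by level and is $SU(d)$-invariant. We show by induction on $n$ that it is spanned by $\Omega^{\otimes n}$. For $n=1$ this holds because $\Omega$ is the only mode annihilated by all the $K_a$.

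Let $n\ge2$, and suppose that $0\ne\Psi\in Y_n$ has total level $N\ge1$. Write $\Psi=\sum_M\Psi_M$ with $\Psi_M\in\cH_M\otimes\Sym^{n-1}\cH$. The defining condition of $Y_n$ reads
\beq
(X\otimes1)\Psi_{M+1}+(1\otimes X^{(n-1)})\Psi_M=0,\qquad X\in\cK.
\label{rec}
\eeq
For the largest $M$ with $\Psi_M\ne0$, this gives $\Psi_M\in\cH_M\otimes Y_{n-1}$. By the induction hypothesis, $M=N$ and $\Psi_N=\psi\otimes\Omega^{\otimes(n-1)}$ with $\psi\ne0$. If $N=1$, then $\Psi$ is the symmetrization of this product and is not annihilated by all the $K_a^{(n)}$. So $N\ge2$. As $\Psi$ varies over level $N$ of $Y_n$, the vectors $\psi$ fill a non-zero $SU(d)$-invariant subspace, which must be all of $\cH_N$.

Now use (\ref{rec}) with $M=N-1$. The last $n-1$ factors of $\Psi_{N-1}$ carry total level one, so the second term involves only the restriction of $X$ to $\cH_1$. Hence any $X\in\cK$ that vanishes on $\cH_1$ also vanishes on $\cH_N$. The maps from $\cH_1$ to $\cH_0$ form a space of dimension $d$, so the restrictions of $\cK$ to $\cH_N$ form a space of dimension at most $d$.

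By rotational covariance, the $d$ operators $K_a$ restricted to $\cH_N$ are orthogonal and of equal non-zero norm in the trace scalar product. They are therefore a basis of this space, and $SU(d)$ acts on them by unitary matrices. It follows that $\sum_aP_aK_a$ commutes with $SU(d)$ on $\cH_N$ and is a constant there. However, the quadratic Casimir of $so(d,2)$ gives
\beq
\sum_aP_aK_a=\omega(\omega-d)+l(l+d-2)-\Delta(\Delta-d)
\eeq
on modes of frequency $\omega$ and angular momentum $l$. This takes different values for $l=N$ and $l=N-2$, both of which occur in $\cH_N$. The contradiction completes the induction.

Finally, let $C$ be invariant under both symmetries, so that $C$ and $C^\dagger$ intertwine all $X\in\cK$. If $m=n$, subtract a multiple of the identity so that $C$ annihilates $\Omega^{\otimes n}$. Suppose that $C\ne0$, and let $\omega$ be the lowest total frequency at which it does not vanish. For $v$ of this frequency, $X^{(m)}Cv=CX^{(n)}v=0$. Thus $Cv\in Y_m$, and $\omega=m\Delta$. The same argument for $C^\dagger$ gives $\omega=n\Delta$. Then $m=n$ and $C\Omega^{\otimes n}\ne0$, contrary to our subtraction. Each term of the Hamiltonian is therefore zero or a multiple of $\langle\alpha,\alpha\rangle^n$, as claimed.

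For a scalar, then, the selection rules cannot be attributed to an $SU(d)$ invariance of the resonant dynamics, which fits their derivation from isometries alone in \cite{EN1}. The argument above uses that the lowest level is one-dimensional, and we have not extended it to the other two systems. For those, our results concern the linearized spectrum. They show that the gravitational and scalar modes of the Einstein-scalar system can be labelled by a single irreducible tensor at each frequency, which may be of use in organizing the mode couplings outside spherical symmetry. We have also left aside infinite towers of fields and hidden symmetry groups other than $SU(d)$.

\end{document}
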